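\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\RequirePackage[numbers,sort&compress]{natbib}
\begin{document}
\baselineskip=15pt

\begin{center}
{\LARGE Photon Orbits of AdS Black Strings Need Negative Energy: A Sum Rule, Shadows, and a Bound without Spatial Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ahmed, Al-Badawi and Sakall{\i} \cite{AAS} recently found that a cloud of strings (CS) and a quintessence field (QF) shrink the photon orbit and the shadow of a static anti-de Sitter (AdS) black string (BS). Here we treat photon orbits for arbitrary matter. For every non-extremal, stationary, cylindrically symmetric BS, with any rotation and anisotropy, we prove that the integral of $\rho+P$ from the horizon to the innermost photon orbit equals minus the temperature times the entropy. The null energy condition (NEC) therefore excludes all circular and helical photon orbits. We show that it also excludes all bound time-like orbits, and we obtain the exact shadow, which covers more than half of the sky. We then drop spatial symmetry and allow extremal horizons. If a photon cylinder encloses a stationary BS of uniformly controlled geometry whose horizon generator is time-like up to that cylinder, then $\inf T_{\mu\nu}k^\mu k^\nu\le-\mathcal A^2/(16\pi\mathcal V^2)$ on infalling light rays of unit energy. Here $\mathcal A$ and $\mathcal V$ are the horizon area and the enclosed volume per unit length. The arguments hold in every dimension $D\ge4$. The trends of Ref.~\cite{AAS} are proved for all state parameters and traced to the negative energy density of the CS and QF used there.
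\end{abstract}

\section{Introduction}\label{sec:1}

The appearance of a black hole (BH) is governed by the light rays that orbit it. Such rays exist around every stationary, axisymmetric, asymptotically flat BH with a non-extremal spherical horizon, whatever matter surrounds it \cite{CH}. A negative cosmological constant also permits black strings (BSs), whose horizons are infinite cylinders \cite{Lemos,LZ}. These anti-de Sitter (AdS) solutions are locally the black branes of the AdS/CFT correspondence \cite{Maldacena}, where rotating, anisotropic and inhomogeneous versions are all of interest.

Two widely used sources are Letelier's cloud of strings (CS) \cite{Letelier} and Kiselev's quintessence field (QF) \cite{Kiselev}. A BS carrying both was constructed in Ref.~\cite{AOP}. Ahmed, Al-Badawi and Sakall{\i} \cite{AAS} computed its circular photon orbit (CPO) and shadow radius for three values of the state parameter, and found that both shrink as the CS and QF parameters grow. Barbosa and da Silva \cite{BdS} later showed by direct calculation that a static charged solution, in which the two terms have the opposite sign, has no exterior photon orbit. A generalized CS is examined in Ref.~\cite{EPSB}. Each of these studies concerns one explicit static family.

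Some general consequences of the null energy condition (NEC) are also known. For static isotropic planar metrics, the NEC makes one radial charge monotone. This underlies the no-go theorem of Cline and Firouzjahi \cite{CF}, the relation between the NEC and the bulk speed of light \cite{HK}, and bounds on the number of horizons \cite{YCL}. It is the static isotropic case of Eq.~(\ref{gap}) below, and we claim no novelty for that case. Ye, Li, Yang and Li \cite{YLYL} have extended the monotonicity to rotating geometries. Their charge is an average over tangential directions, so it does not decide whether light can orbit in one particular direction. Without spatial symmetry, the closest result we know is the splitting theorem of Borghini and Fogagnolo \cite{BF} for static spacetimes obeying the NEC, which descends from that of Cheeger and Gromoll \cite{CG} (see also Ref.~\cite{Galloway}). It assumes a compact horizon and no outer wall, and it does not measure the violation of the NEC.

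Our purpose is to determine how much the NEC must be violated for light to orbit a general BS. We establish three results.

1. For a non-extremal, stationary, cylindrically symmetric BS, the innermost photon orbit obeys the exact sum rule (\ref{sum}). No assumption is made on rotation, anisotropy or matter content. In particular, the NEC forbids photon orbits.

2. For the same class, the NEC forces every causal geodesic to turn inward whenever its radial velocity vanishes, Eq.~(\ref{pull}), and it fixes the shadow exactly, Eq.~(\ref{bright}).

3. For a stationary BS with no spatial symmetry, extremal or not, an enclosing photon cylinder requires the negative energy given in Eq.~(\ref{bound}), under the assumptions (i)--(iii) of Sec.~\ref{sec:5}.

Section~\ref{sec:2} introduces the geometry. The first two results are derived in Sec.~\ref{sec:3} and applied to the CS and QF in Sec.~\ref{sec:4}. The third is proved in Sec.~\ref{sec:5}, and Sec.~\ref{sec:6} collects the conclusions.

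\section{Stationary AdS BS with general matter: Features and geodesics}\label{sec:2}

We work in dimension $D=m+2\ge4$, so that $m=2$ for the usual BS, and set $G=\hbar=1$. For null $k$, Einstein's equations give $R(k,k)=8\pi T(k,k)$ for any cosmological constant, where $R$ is the Ricci tensor. The NEC is $T(k,k)\ge0$.

A stationary, cylindrically symmetric BS has the line element
\begin{equation}
ds^2=\frac{dr^2}{A}+h_{ab}\,dx^adx^b,\qquad
h=-A\,dt^2+\gamma_{ij}\,(dx^i+W^idt)(dx^j+W^jdt),\label{metric}
\end{equation}
where $x^a=(t,x^i)$, and $x^i=(\varphi,z)$ for $m=2$. The functions $A$, $W^i$ and the positive matrix $\gamma_{ij}$ depend smoothly on $r\in[r_h,\infty)$ alone, and $A>0$ for $r>r_h$. In co-rotating coordinates, a non-extremal horizon has
\begin{equation}
A(r_h)=0,\qquad A'(r_h)=2\kappa>0,\qquad W^i(r_h)=0,
\end{equation}
where a prime is $d/dr$. With $\gamma=\det\gamma_{ij}$ we have $\sqrt{-g}=\sqrt\gamma$. The Hawking temperature is $T_H=\kappa/2\pi$, and the entropy per unit coordinate area is $s=\sqrt{\gamma(r_h)}/4$.

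The cylinders $r=\text{const}$ are intrinsically flat, and their shape operator is $K=\frac12\sqrt A\,h^{-1}h'$. The tangential Ricci components are therefore $R^a{}_b=-\sqrt A\,(\sqrt{-h}\,K^a{}_b)'/\sqrt{-h}$, with $\sqrt{-h}=\sqrt{A\gamma}$. Equivalently,
\begin{equation}
\Pi\equiv-\tfrac12A\sqrt\gamma\;h^{-1}h',\qquad (\Pi^a{}_b)'=\sqrt\gamma\,R^a{}_b.\label{Pi}
\end{equation}
The matrix $\Pi$ is self-adjoint with respect to the Lorentzian metric $h$.

\subsection{Geodesic motion in the AdS BS spacetime}\label{sec:3}

Let $v^a=\dot x^a$, where a dot is the derivative in the affine parameter $\lambda$. The momenta $p_a=h_{ab}v^b$ are conserved. With $\varepsilon=0$ for light and $\varepsilon=-1$ for massive particles,
\begin{equation}
\dot r^2=A\,U,\qquad U=\varepsilon-h^{ab}p_ap_b,\qquad U'=-\frac{2\,h(v,\Pi v)}{A\sqrt\gamma}.\label{U}
\end{equation}
At a point where $\dot r=0$, the radial Euler--Lagrange equation reads
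\begin{equation}
\ddot r=\tfrac12A\,h'(v,v)=-\frac{h(v,\Pi v)}{\sqrt\gamma}.\label{acc}
\end{equation}
Thus a tangent vector $v$ generates an orbit of constant radius exactly when $h(v,\Pi v)=0$. By a photon orbit we mean any null orbit of this kind, whether circular, helical or axial.

\subsubsection{Null geodesics}

Call a radius \emph{attractive} if $h(k,\Pi k)>0$ for every non-zero null $k$ tangent to its cylinder. Up to scale, such a vector is $k=\partial_t-W+\sqrt A\,e$ with $\gamma_{ij}e^ie^j=1$, and
\begin{equation}
h'(k,k)=-A'+2\sqrt A\,\gamma_{ij}e^iW'^j+A\,\gamma'_{ij}e^ie^j\longrightarrow-2\kappa\qquad(r\to r_h),
\end{equation}
uniformly in $e$. Radii close to the horizon are therefore attractive. Let $(r_h,r_{\rm ph})$ be the maximal interval of attractive radii. The set of null directions is compact, so a finite $r_{\rm ph}$ is the radius of the innermost photon orbit. If $r_{\rm ph}=\infty$, there is no photon orbit.

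\begin{center}{\bf The principal frame}\end{center}

A self-adjoint operator in Lorentzian signature need not be diagonalizable. At an attractive radius it is, by the following form of Finsler's lemma \cite{Finsler}. On the hyperboloid of future unit time-like vectors, $h(u,\Pi u)$ tends to $+\infty$ at infinity, so it has a minimum at some $e_0$. The Lagrange condition is $\Pi e_0=\mu_0e_0$. The complement $e_0^\perp$ is Euclidean and invariant, so it has an orthonormal eigenbasis $e_i$ with eigenvalues $\mu_1\le\dots\le\mu_m$. For $v=v^0e_0+v^ie_i$ with $h(v,v)=\varepsilon$, we find
\begin{equation}
h(v,\Pi v)=\varepsilon\mu_0+\sum_{i=1}^m(\mu_i-\mu_0)(v^i)^2.\label{quad}
\end{equation}
Taking $v=e_0+e_1$ shows that the gap $\Delta\equiv\mu_1-\mu_0$ is positive.

We now follow the extreme eigenvalues in $r$, as in Hamilton's maximum principle for tensors \cite{Hamilton}. Since $\mu_0$ is simple, $\mu_0$ and $e_0$ are smooth. The eigenvalue $\mu_1$ is the lowest one of a smooth symmetric operator on $e_0^\perp$, so it is locally Lipschitz. If a smooth unit field $e(r)$ satisfies $\Pi e=\mu e$ at one radius, then at that radius
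\begin{equation}
[h(e,\Pi e)]'=h(e,\Pi'e)+\mu\,[h(e,e)]'=\sqrt\gamma\,R(e,e).
\end{equation}
The choice $e=e_0$ gives $\mu_0'=-\sqrt\gamma\,R(e_0,e_0)$. Next, extend $e_1$ from a given radius to a smooth unit field $e\perp e_0$. Then $h(e,\Pi e)\ge\mu_1$, with equality at that radius. Hence $\mu_1'=\sqrt\gamma\,R(e_1,e_1)$ wherever $\mu_1$ is differentiable.

Define the energy density $\rho=T(e_0,e_0)$ and the pressure $P=T(e_1,e_1)$. In terms of the null vectors $k_\pm=e_0\pm e_1$, we obtain for almost every $r\in(r_h,r_{\rm ph})$
\begin{equation}
\Delta'=8\pi\sqrt\gamma\,(\rho+P),\qquad \rho+P=\tfrac12\left[T(k_+,k_+)+T(k_-,k_-)\right].\label{gap}
\end{equation}

\begin{center}{\bf The sum rule}\end{center}

It remains to find $\Delta$ at the two ends of the interval. As $r\to r_h$, we have $Ah^{ab}\to-\delta^a_t\delta^b_t$ and $h'_{tt}\to-2\kappa$. So $\Pi^a{}_b\to\frac12\sqrt\gamma\,\delta^a_t\,h'_{tb}$, a triangular matrix with eigenvalues $-\kappa\sqrt{\gamma(r_h)},0,\dots,0$. By continuity of eigenvalues,
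\begin{equation}
\Delta(r_h)=\kappa\sqrt{\gamma(r_h)}=8\pi T_Hs.\label{hor}
\end{equation}

Suppose that $r_{\rm ph}$ is finite and that $\Delta$ has a positive limit there. Then $\mu_0$ is still a simple eigenvalue at $r_{\rm ph}$, and its eigenline is a limit of time-like lines. This line is not null: if $e$ spans it, $h(e,\cdot)$ is the left eigenvector, and the left and right eigenvectors of a simple eigenvalue have non-zero pairing. The line is thus time-like, so Eq.~(\ref{quad}) holds at $r_{\rm ph}$ and makes that radius attractive. This is a contradiction. Hence $\Delta(r_{\rm ph})=0$, and integration of Eq.~(\ref{gap}) gives our first result.

\emph{If the BS (\ref{metric}) has a photon orbit, the innermost one satisfies}
\begin{equation}
\boxed{\;\int_{r_h}^{r_{\rm ph}}(\rho+P)\,\sqrt{-g}\;dr=-\,T_H\,s\;}\label{sum}
\end{equation}
\emph{If the NEC holds, there is no photon orbit, every radius is attractive, and $\Delta\ge8\pi T_Hs$ everywhere.}

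The condition $\kappa>0$ cannot be removed. The extremal metric $-r^2dt^2+dr^2/r^2+(d\varphi+r\,dt)^2+dz^2$ is locally AdS$_3\times\mathbb R$ and has $R(k,k)=\frac12(k^z)^2\ge0$. Its Killing field $\partial_t$ is null everywhere, and so generates a photon orbit at every radius.

We also note that the horizon generator $\xi=\partial_t$ is time-like throughout $(r_h,r_{\rm ph})$. Indeed, $h(\xi,\xi)$ is negative near the horizon, and at a first zero its derivative would be non-negative, contrary to attractiveness.

\begin{center}{\bf The shadow}\end{center}

Assume the NEC, and let $h/r^2$ tend to a Lorentzian boundary metric $h_\infty$ as $r\to\infty$. We place the light sources on the AdS boundary. By Eq.~(\ref{U}), $U'<0$ at every zero of $U$. Hence $U$ has at most one zero and is positive below it.

If $h_\infty^{ab}p_ap_b<0$, then $U>0$ at large $r$, and therefore everywhere. If $h_\infty^{ab}p_ap_b=0$, continuity in $p$ gives $U\ge0$, and a zero is impossible because $U$ would change sign there. If $h_\infty^{ab}p_ap_b>0$, then $U<0$ at large $r$. A ray received at $r_o$ thus comes from the boundary exactly when
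\begin{equation}
\dot r<0\qquad\text{and}\qquad h_\infty^{ab}\,p_ap_b\le0.\label{bright}
\end{equation}
Every other ray approaches the horizon when traced backward, and belongs to the shadow.

Consider any observer moving on the cylinder $r=r_o$. In the observer's orthonormal frame $p\propto(-1,n)$, where $n$ is the tangential part of the unit propagation direction and $U(r_o)\propto1-|n|^2$. We have just seen that the closed cone in Eq.~(\ref{bright}) lies in $U(r_o)>0$. Its section is therefore a filled ellipse (an ellipsoid for $m>2$) strictly inside $|n|<1$. \emph{The bright sky is the part of the outward hemisphere that projects onto this ellipse, and the shadow is larger than a hemisphere at every distance.} It depends only on $h(r_o)$ and $h_\infty$.

\subsubsection{Time-like geodesics}

Assume the NEC again. The rays with $p_a=(-1,0,\dots,0)$ have $\dot r^2=1$ and form a twist-free congruence with area element $\sqrt\gamma$. The Raychaudhuri equation gives $(\gamma^{1/2m})''\le0$. A positive concave function on $[r_h,\infty)$ cannot decrease, so $\gamma'\ge0$.

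For the unit vector $u=(\partial_t-W)/\sqrt A$, Eq.~(\ref{Pi}) gives $h(u,\Pi u)=\frac12\sqrt\gamma\,A'$, and hence
\begin{equation}
\operatorname{tr}\Pi+h(u,\Pi u)=-A\,(\sqrt\gamma)'\le0.
\end{equation}
Since $h(u,\Pi u)\ge-\mu_0$ by Eq.~(\ref{quad}), it follows that $\mu_1+\dots+\mu_m\le0$. Thus $\mu_1\le0$ and $\mu_0\le-\Delta$. Equation~(\ref{quad}) now gives $h(v,\Pi v)\ge\Delta\,(v^0)^2$ for both values of $\varepsilon$. By Eq.~(\ref{acc}), every causal geodesic obeys
\begin{equation}
\ddot r\le-\frac{8\pi T_Hs}{\sqrt\gamma}\,(v^0)^2<0\qquad\text{wherever }\dot r=0,\label{pull}
\end{equation}
where $v^0$ is the energy in the principal frame. So $U$ again has at most one zero, and a geodesic with $\dot r\le0$ at some instant falls to the horizon. \emph{Under the NEC, the BS has no circular, helical or bound time-like orbit.}

\subsection{The AdS BS surrounded by CS and QF}\label{sec:4}

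The solution studied in Ref.~\cite{AAS} has $W=0$, $\gamma_{ij}=\operatorname{diag}(r^2,r^2/\ell_p^2)$ and
\begin{equation}
A=\alpha-\frac{2M}{r}+\frac{r^2}{\ell_p^2}+\frac{c}{r^{3w+1}},\qquad M>0,\quad -1\le w\le-\tfrac13.
\end{equation}
The principal frame is the static one. Equation~(\ref{Pi}) and Einstein's equations with $\Lambda=-3/\ell_p^2$ give
\begin{gather}
\ell_p\,\Delta=\tfrac12r^4\left(A/r^2\right)'=3M-\alpha r-\tfrac32c\,(1+w)\,r^{-3w},\label{DeltaCS}\\
8\pi\rho=-\frac{\alpha}{r^2}+\frac{3wc}{r^{3w+3}},\qquad
8\pi(\rho+P)=-\frac{\alpha}{r^2}+\frac{9w(1+w)c}{2\,r^{3w+3}}.\label{rhoCS}
\end{gather}

\begin{center}{\bf Case A: $\alpha>0$ and $c\ge0$}\end{center}

These are the signs used in Ref.~\cite{AAS}. By Eq.~(\ref{rhoCS}), the energy density is negative and the NEC fails at every radius. The right side of Eq.~(\ref{DeltaCS}) is positive at $r_h$ and decreases strictly to $-\infty$, so there is exactly one CPO radius for every $w$. This radius decreases with $\alpha$, and also with $c$ when $w>-1$.

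The shadow radius of Ref.~\cite{AAS} is the critical impact parameter, given by $R_s^{-2}=A(r_{\rm ph})/r_{\rm ph}^2$. Since $A/r^2$ is stationary at $r_{\rm ph}$,
\begin{equation}
\frac{\partial R_s}{\partial\alpha}=-\frac{R_s^3}{2\,r_{\rm ph}^2}<0,\qquad
\frac{\partial R_s}{\partial c}=-\frac{R_s^3}{2\,r_{\rm ph}^{3w+3}}<0.
\end{equation}
The reported trends thus hold for all $w$. The sum rule locates the orbit at the radius where the accumulated negative null energy cancels $T_Hs$. As a check, take $c=0$. Then $r_{\rm ph}=3M/\alpha$ and $r_h^2A'(r_h)=6M-2\alpha r_h$, so both sides of Eq.~(\ref{sum}) equal $-(3M-\alpha r_h)/(8\pi\ell_p)$.

\begin{center}{\bf Case B: $\alpha\le0$ and $c\le0$}\end{center}

Now $\rho\ge0$ and the NEC holds. There is no photon orbit, as found in Ref.~\cite{BdS}, and no bound time-like orbit. For $w>-1$, Eq.~(\ref{bright}) shows that a static observer sees a bright disc about the outward direction. Its half-angle $\vartheta<\pi/2$ satisfies $\sin\vartheta=\ell_p\sqrt{A(r_o)}/r_o$. By Sec.~\ref{sec:3}, the orbits cannot be restored within the class (\ref{metric}) by charge, rotation, anisotropy or any further matter that obeys the NEC.

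\subsection{Photon cylinders of a BS without spatial symmetry}\label{sec:5}

In Case A, every ray tangent to $r=r_{\rm ph}$ remains on that cylinder, which is thus a photon surface in the sense of Ref.~\cite{CVE}. We now show that such a \emph{photon cylinder} needs negative energy even when the BS is neither axisymmetric nor translation invariant.

Consider a closed region $\mathcal R=\mathbb R\times\Sigma$ of a smooth spacetime with Killing field $\xi=\partial_t$. The slices $t=\text{const}$ are space-like and penetrate the horizon, and $|\cdot|$ is their induced norm. The manifold $\Sigma$ is connected, with smooth boundary $H\sqcup B$. We call $\mathcal H=\mathbb R\times H$ the horizon and $\mathbb R\times B$ the wall. Fix an interior event $q$ at $t=0$, and let $\tau(x)$ be the infimum of the times at which causal curves in $\mathcal R$ from $q$ reach $x\in\Sigma$. The letter $C$ denotes various positive constants. We assume the following.

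\begin{itemize}
\item[(i)] $\mathcal H$ is a future Killing horizon of $\xi$, possibly extremal: $\xi$ is its null normal, and future time-like vectors on it point out of $\mathcal R$. Elsewhere in $\mathcal R$, $\xi$ is future time-like.

\item[(ii)] The wall is a photon surface or, more generally, bends no tangent light ray inward. That is, $k^\mu k^\nu\nabla_\mu\nabla_\nu\phi\le0$ for null $k$ tangent to the wall, where $\phi$ is a stationary defining function of the wall that is positive inside. The wall may be empty.

\item[(iii)] The geometry is uniformly controlled along the axis. There is a smooth function $z$ on $\Sigma$ with compact slabs $\Sigma_Z=\{|z|\le Z\}$, such that $|dz|\le C$, causal curves have $|dz/dt|\le C$, and $\tau\le C(1+|z|)$ on $H$. The limits
\begin{equation}
\mathcal A=\lim_{Z\to\infty}\frac{\operatorname{area}(H\cap\Sigma_Z)}{2Z},\qquad
\mathcal V=\lim_{Z\to\infty}\frac{1}{2Z}\int_{\Sigma_Z}\sqrt{-g}\,d^{m+1}x
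\end{equation}
are finite and positive.
\end{itemize}

For the metrics (\ref{metric}), we saw that $\xi$ is automatically time-like inside the innermost photon orbit. Assumption (iii) follows from (i) whenever $H$ is non-empty and the geometry is periodic in $z$ with a compact cell. Only the bound on $\tau$ needs comment. Following the normal to the slices backward for a short fixed time takes $H$ into a set where $\xi$ is uniformly time-like. By periodicity, points of that set are joined to $q$ by spatial paths of length at most $C(1+|z|)$ on which $\xi$ is uniformly time-like. These paths can be traversed causally at a fixed small speed.

The idea is to compare the horizon area illuminated by the fastest rays from $q$ with the volume that they sweep out. This adapts the Bishop--Gromov argument, whose optical and null-cone forms appear in Refs.~\cite{Grant,MR,BF}.

\begin{center}{\bf Curves of first arrival}\end{center}

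For $x\in H$, a minimizing sequence for $\tau(x)$ lies in a compact slab and is uniformly Lipschitz in $t$. A subsequence converges to a causal curve in $\mathcal R$, which we call a curve of first arrival. The same compactness argument shows that $\tau$ is lower semicontinuous.

Every event on such a curve has the form $(\tau(y),y)$. Otherwise we could reach $y$ earlier and translate the rest of the curve backward along $\xi$. A causal curve that reaches $\mathcal H$ and stays in $\mathcal R$ must follow a generator, so the curve meets $\mathcal H$ only at its endpoint.

We next show that the wall does not interfere, using a differential inequality of the kind employed in Refs.~\cite{BCGS,CGS}. Parametrize null geodesics near the wall by $t$, and regard $\phi$, $\phi_t$ and $\phi_{tt}$ as smooth functions on the bundle of null directions. Because the wall is time-like, $\phi$ and $\phi_t$ have independent differentials on their common zero set. On that set $\phi_{tt}\le0$, by (ii). In any compact slab, it follows that near the wall
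\begin{equation}
\phi_{tt}\le C\,(|\phi|+|\phi_t|).\label{wall}
\end{equation}

Take a null segment of duration $l$ with $Cl(1+l)<1$ and with $\phi\ge0$ at both ends. Suppose that $\phi$ has a non-positive minimum at an intermediate time $t_0$, and let $\nu\ge0$ be the maximum of $\phi_t$ for $t\ge t_0$. Comparison with the values at $t_0$ and at the final end gives $|\phi|\le\nu l$ for $t\ge t_0$. If $\nu>0$, integrate Eq.~(\ref{wall}) up to the maximum of $\phi_t$ from the preceding zero of $\phi_t$. This gives $\nu\le Cl(1+l)\nu$, which is false. So $\phi=0$ for $t\ge t_0$, and likewise for $t\le t_0$. Hence a short null geodesic with ends in $\mathcal R$ does not cross the wall, and if it touches the wall between its ends, it lies in the wall.

Now let $q_1,q_2$ be nearby events, off the horizon, on a curve of first arrival. If the arc between them is not a null geodesic, then $q_2$ lies strictly inside the local light cone of $q_1$ (Ref.~\cite{HE}, Prop.~4.5.1). The $\xi$-orbit of $q_2$ then meets that cone earlier. The short null geodesic to this earlier event stays in $\mathcal R$, contradicting first arrival.

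The curve is therefore an unbroken null geodesic. It starts off the wall, so it never touches the wall. We normalize its tangent by
\begin{equation}
-g(\xi,k)=1.\label{norm}
\end{equation}
A geodesic with an endpoint extends through it, so the ray reaches $\mathcal H$ at a finite affine parameter $\lambda_*$. By Eq.~(\ref{norm}), it does so transversally.

Two further properties follow. First, distinct rays of first arrival never pass over the same point of $\Sigma$ for $0<\lambda<\lambda_*$, and no such ray does so twice. The passages would occur at the same event, and switching rays there would produce a curve of first arrival with a corner. Second, there is no point conjugate to $q$ for $\lambda<\lambda_*$. Beyond one, a small variation would give a time-like curve from $q$ to an interior event of the ray (Ref.~\cite{HE}, Prop.~4.5.12), and an earlier event on the same $\xi$-orbit could then be reached.

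\begin{center}{\bf Affine length}\end{center}

The spatial velocity of a ray is $dx/dt=k/\dot t-\xi$. By Eq.~(\ref{norm}) and (i),
\begin{equation}
\left|\frac{dx}{dt}\right|^2=\frac{2}{\dot t}+g(\xi,\xi)\le2\,\frac{d\lambda}{dt}.
\end{equation}
The Cauchy--Schwarz inequality then bounds the increments along any segment:
\begin{equation}
(\delta z)^2\le C\,\delta t\,\delta\lambda.\label{CS}
\end{equation}
Fix $\lambda_0>0$. Since $\tau\le C(1+|z|)$ on $H$, Eq.~(\ref{CS}) has two consequences for rays of first arrival. There is a $Z_0\ge1$ such that all rays ending at $|z|\ge Z_0$ have $\lambda_*>\lambda_0$. Also, if such a ray ends at $|z|\le Z$, its final segment of affine length $\lambda_0$ lies in $|z|\le Z+C\sqrt{\lambda_0Z}$.

\begin{center}{\bf Comparison of area and volume}\end{center}

Label the rays from $q$ by $\omega\in S^m$. Let $Y_i$ be the Jacobi fields obtained by varying $\omega$, so that $g(k,Y_i)=0$. The area element of the light cone is $J\,d\omega$, where $J^2=\det g(Y_i,Y_j)$.

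The directions whose rays reach $\mathcal H$ without touching the wall form an open set, on which $\lambda_*$ and the endpoint are smooth. Let $\mathcal U$ be the subset of first-arrival directions ending at $Z_0\le|z|\le Z$. It is measurable because $\tau$ is. The endpoint map to $H$ has Jacobian $J(\omega,\lambda_*)$, since the area element of a null hypersurface is unchanged when tangent vectors are shifted along its generators. This map covers every horizon point in the stated range. As $Z\to\infty$, therefore,
\begin{equation}
\int_{\mathcal U}J(\omega,\lambda_*)\,d\omega\ge2Z\mathcal A-o(Z).\label{area}
\end{equation}

The Gram determinant of $(\xi,k,Y_1,\dots,Y_m)$ is $-g(\xi,k)^2J^2=-J^2$. The projection of the cone to $\Sigma$ thus pulls $\sqrt{-g}\,d^{m+1}x$ back to $J\,d\lambda\,d\omega$. This projection is injective on the final segments, and they lie in the slightly enlarged slab found above. Hence
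\begin{equation}
\int_{\mathcal U}\int_{\lambda_*-\lambda_0}^{\lambda_*}J\,d\lambda\,d\omega\le2Z\mathcal V+o(Z).\label{vol}
\end{equation}

Suppose that $R(k,k)\ge-m\eta^2$ on all rays of first arrival, for some $\eta>0$. The Raychaudhuri equation for $y=J^{1/m}$ gives $\ddot y\le\eta^2y$ with $y(0)=0$, so $y/\sinh\eta\lambda$ is non-increasing. For $0\le\sigma\le\lambda_0<\lambda_*$, this gives
\begin{equation}
y(\lambda_*-\sigma)\ge y(\lambda_*)\,\frac{\sinh\eta(\lambda_*-\sigma)}{\sinh\eta\lambda_*}\ge y(\lambda_*)\,\frac{\sinh\eta(\lambda_0-\sigma)}{\sinh\eta\lambda_0}.
\end{equation}
We insert this in Eq.~(\ref{vol}), use Eq.~(\ref{area}), divide by $2Z$ and let $Z\to\infty$:
\begin{equation}
\mathcal V\ge\mathcal A\int_0^{\lambda_0}\left(\frac{\sinh\eta\sigma}{\sinh\eta\lambda_0}\right)^md\sigma\longrightarrow\frac{\mathcal A}{m\eta}\qquad(\lambda_0\to\infty).
\end{equation}
No value $\eta<\mathcal A/(m\mathcal V)$ is possible, and we have proved the following.

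\emph{Under assumptions (i)--(iii),}
\begin{equation}
\boxed{\;\inf\,8\pi\,T_{\mu\nu}k^\mu k^\nu\le-\frac{1}{D-2}\left(\frac{\mathcal A}{\mathcal V}\right)^2\;}\label{bound}
\end{equation}
\emph{where the infimum runs over the unit-energy light rays from $q$ that reach the horizon without touching the wall. In particular, if (i), (iii) and the NEC hold, the wall is not a photon cylinder, and some ray tangent to it bends strictly inward.}

\begin{center}{\bf Special case: Equality in the bound}\end{center}

Consider the static patch of dS$_{D-1}\times\mathbb R$,
\begin{equation}
ds^2=-dt^2+\left(dr-\frac ra\,dt\right)^2+r^2d\Omega_{m-1}^2+dz^2,\qquad0\le r\le a.\label{dS}
\end{equation}
It satisfies (i)--(iii) with a horizon at $r=a$ and an empty wall, and $\mathcal A/\mathcal V=m/a$. Null vectors have $R(k,k)=-m\dot z^2/a^2$. The unit-energy rays from the axis to the horizon realize exactly the values $|\dot z|<1$. Both sides of Eq.~(\ref{bound}) thus equal $-m/a^2$, so the coefficient $1/(D-2)$ is optimal under (i)--(iii) in every dimension.

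For an example with a wall, take $D=4$ and replace $r^2d\Omega_1^2$ by $a^2d\varphi^2$ in Eq.~(\ref{dS}). Then $r=0$ is a photon cylinder and $\mathcal A/\mathcal V=1/a$. Now $R(k,k)=-(a^2\dot\varphi^2+\dot z^2)/a^2$, and the infimum tends to $-1/a^2$ as $q$ approaches the wall. Requiring an actual photon cylinder could therefore improve the four-dimensional coefficient by at most a factor of two.

\section{Conclusions}\label{sec:6}

We have determined what the matter around an AdS BS must supply for light to orbit it. With cylindrical symmetry and a non-extremal horizon, the answer is the exact sum rule (\ref{sum}), valid for arbitrary rotation and anisotropy. Under the NEC there are neither photon orbits nor bound time-like orbits, Eq.~(\ref{pull}), and the shadow exceeds a hemisphere at every distance, Eq.~(\ref{bright}). Without spatial symmetry, and for extremal horizons as well, a photon cylinder requires the negative energy in Eq.~(\ref{bound}).

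For the BS with CS and QF, the decrease of $r_{\rm ph}$ and $R_s$ found in Ref.~\cite{AAS} extends to every state parameter. Equation~(\ref{rhoCS}) shows, however, that it is an effect of negative energy density. A non-extremal, cylindrically symmetric BS obeying the NEC can show neither a compact shadow nor a disk of particles on circular geodesics.

Several questions remain open. The bound (\ref{bound}) concerns a whole enclosing surface, so it does not exclude isolated closed light rays around an inhomogeneous BS. Its proof also uses a time-like horizon generator, and we do not know whether it survives when $\xi$ becomes space-like inside the wall or when the BS evolves in time.

\end{document}
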